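\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{{\mathbb C}P}
\newcommand{\RP}{{\mathbb R}P}
\newcommand{\ep}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\del}{\partial}
\newcommand{\ph}{\operatorname{ph}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ImJ}{\operatorname{Im}J}

\begin{document}

\title{The sharp Poincar\'e-Hopf type theorem for the signature and fold maps into $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalm\'ar expressed the signature of a closed oriented $4k$-manifold modulo $4$ in terms of the singular set of a fold map into the plane. We prove such a formula for fold maps into $\R^n$ for every $n$. For every $k$ and $n$ we also find the largest modulus for which a formula of this kind can exist. It is a power of $2$ of Radon--Hurwitz type if $4k-n\ge4$, and our formula attains it. If $4k-n$ is $2$ or $3$, it has a Bernoulli numerator as an extra factor. Along the way we determine all signatures of $4k$-manifolds with $n$ independent vector fields.
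\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge1$ and $q\ge0$. A smooth map $f\colon M^{n+q}\to\R^n$ is a \emph{fold map} if near each singular point it has the form $(y,x)\mapsto(y,Q(x))$, where $y\in\R^{n-1}$ and $Q$ is a non-degenerate quadratic form on $\R^{q+1}$. The singular points form an $(n-1)$-dimensional submanifold $S$, which $f$ immerses into $\R^n$. In this paper $M$ is closed and oriented, and
$$\dim M=n+q=4k.$$
We ask how much of the signature $\si(M)$ can be read off along $S$.

For $n=1$ the number of singular points gives the parity of $\si(M)$. For $n=2$, after Chess \cite{Ch} had treated odd dimensional sources, Kalm\'ar \cite[Theorem~1.1]{Ka} proved that
\begin{equation}\label{kalmar}
\si(M)/2\equiv t(f)+\tau(f)\pmod 2.
\end{equation}
Here $t(f)$ counts the double points of the generic immersion $f|_S$, and $\tau(f)$ counts the components of $S$ over which the negative bundle of the Hessian is non-orientable. For maps of $4$-manifolds into $\R^3$ see \cite{Ka2}.

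To state our formula, let $a_n$ be the order of $\widetilde{KO}(\RP^{n-1})$. Put $b_n=4a_n$ if $4\mid n$ and $b_n=2a_n$ otherwise:
$$\begin{array}{c|cccccccc}
n&1&2&3&4&5&6&7&8\\ \hline
a_n&1&2&4&4&8&8&8&8\\
b_n&2&4&8&16&16&16&16&32
\end{array}
\qquad\quad a_{n+8}=16a_n,\quad b_{n+8}=16b_n.$$
Suppose that $f|_S$ is cooriented. This can always be arranged if $n$ is even. Let $S_\la$ be the part of $S$ where the Hessian has index $\la$, and let $\hat S_\la\to S_\la$ be the orientation double cover of its negative bundle. Both manifolds are immersed in $\R^n$ as cooriented hypersurfaces, so they are stably framed. Put
$$\Theta(f)=\sum_\la(-1)^\la\big([\hat S_\la]-[S_\la]\big)\in\pi^s_{n-1}.$$
For $n\ge2$ define $\kappa\colon\pi^s_{n-1}\to\Q/\Z$ by
$$\kappa=\begin{cases}
\alpha/2&\text{if } n\equiv2,3\pmod 8,\\
e_\R&\text{if } n\equiv0\pmod4,\\
0&\text{otherwise,}\end{cases}$$
where $\alpha$ is the mod $2$ index and $e_\R$ is the real Adams $e$-invariant. Without a coorientation we use the Gauss map of $f|_S$. Its degree in $KO$-theory gives an invariant $I(f)\in\Z/2a_n$, which is a sum of local contributions of the components of $S$ (Definition~\ref{defI}).

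\begin{thm}\label{main}
Let $2\le n\le 4k$ and let $f\colon M^{4k}\to\R^n$ be a fold map.
\begin{enumerate}[\rm(i)]
\item If $f|_S$ is cooriented, then $\si(M)/b_n\equiv\kappa(\Theta(f))\pmod 1$.
\item In every case $\si(M)\equiv I(f)\pmod{2a_n}$.
\end{enumerate}
So $\si(M)$ modulo $b_n$ is given by {\rm(i)} for even $n$ and by {\rm(ii)} for odd $n$.
\end{thm}

A connected double cover of a framed circle is never a framed boundary, so for $n=2$ part (i) is exactly \eqref{kalmar}. For $n=3$ it says that the parity of $\si(M)/4$ is the Arf invariant of $\Theta(f)$. For $n=4$ it says that $\Theta(f)=3\si(M)/2$ in $\pi_3^s=\Z/24$.

Next we find the best possible modulus. Let $N_k$ be the numerator of $|B_{2k}|/2k$, and put
$$D(k,n)=\begin{cases}
b_n&\text{if } 4k-n\ge4,\\
b_nN_k&\text{if } 4k-n=2,3,\\
0&\text{if } 4k-n=0,1.\end{cases}$$
For example, $N_k=1$ for $k\le5$, and $D(6,22)=2^{12}\cdot691$. Let $\xi(f)$ be the collection of Kalm\'ar's cobordism invariants of the singular set, which we recall in Section~\ref{prel}.

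\begin{thm}\label{sharp}
Let $1\le n\le4k$.
\begin{enumerate}[\rm(i)]
\item If two fold maps $f_i\colon M_i^{4k}\to\R^n$ have $\xi(f_0)=\xi(f_1)$, then $\si(M_0)\equiv\si(M_1)\pmod{D(k,n)}$.
\item There are fold maps $f_i\colon M_i^{4k}\to\R^n$ with $\si(M_0)-\si(M_1)=D(k,n)$, and an orientation preserving diffeomorphism $\Phi$ between neighborhoods of their singular sets, such that $f_1\circ\Phi=f_0$.
\end{enumerate}
\end{thm}

Hence for $q\ge4$ no invariant of the germ of $f$ along $S$ can improve Theorem~\ref{main}. For $q=1$ and $q=3$ the singular set may know more than $\si(M)$ modulo $b_n$. Theorem~\ref{sharp} says exactly how much more, but we do not give a formula for this extra information. Behind Theorem~\ref{sharp} stands the following result.

\begin{thm}\label{fields}
Let $1\le n\le4k$. The signatures of closed oriented $4k$-manifolds with $n$ everywhere independent vector fields are exactly the multiples of $D(k,n)$.
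\end{thm}

\begin{cor}\label{exist}
Let $2\le n\le4k$. The signatures of closed oriented $4k$-manifolds which have a fold map into $\R^n$ with $f|_S$ coorientable are exactly the multiples of $D(k,n-1)$.
\end{cor}

The divisibility by $b_n$ in Theorem~\ref{fields} is classical; see Mayer \cite{Ma}, Atiyah and Dupont \cite{AD}, and \cite[IV.2]{LM}. For small $n$ the relevant cobordism groups were studied by Koschorke \cite{Ko} and, for $n\le6$, by B\"okstedt, Dupont and Svane \cite{BDS}. Theorem~\ref{fields} amounts to computing the image of the signature on the homotopy groups of the Madsen--Tillmann spectra. This is the Signature Problem of Gollinger's thesis \cite{Go}. We claim no novelty for its cases with small $n$ or with $q=2$; our contribution is the answer for all $n$ and $q$. Sadykov \cite{Sa} related these spectra to fold cobordism by a splitting theorem.

The $K$-theoretic computation behind Theorem~\ref{main}(ii) is in essence that of Atiyah and Dupont, in the equivariant form of Crabb \cite{Cr}. To obtain (i) we identify the framing of the fold set, and for $4\mid n$ we gain a further factor $2$ from the $e$-invariant. Then we use the formula in the opposite direction: we realize suitable elements of the stable stems as singular sets, and the formula shows that the source manifolds have the least possible $2$-adic valuation of the signature. Odd primes are handled by a lemma on products of Bernoulli numbers.

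Section~\ref{prel} collects the results that we quote. Sections~\ref{inv} and~\ref{stab} introduce the invariants and the cobordism groups, Section~\ref{transfer} constructs the examples, and Section~\ref{proofs} contains the proofs of the theorems.

\subsection*{Notations}
We write $\ep^j$ for a trivial bundle of rank $j$, $P$ for $\RP^{n-1}$ and $H$ for its tautological line bundle. The Pontryagin character is $\ph$, and $\eta\in\pi_1^s$ is the Hopf class. The Bernoulli numbers are $B_0=1$, $B_2=1/6,\dots$, and $N_0=1$. All $N_k$ are odd. Congruence modulo $0$ means equality. Manifolds are smooth and need not be connected.

\section{Preliminaries}\label{prel}

\subsection{Fold maps}
Along $S$ the kernel $K$ of $df$ has rank $q+1$. The Hessian is a non-degenerate form on $K$ with values in the normal line of $f|_S$. A coorientation is a unit normal field $\nu\colon S\to S^{n-1}$, and it makes the Hessian real valued. Reversing $\nu$ replaces the index $\la$ by $q+1-\la$. So for even $q$ we can coorient by requiring $\la\le q/2$.

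A neighborhood of the folds of index $\la$ or $q+1-\la$ is a bundle of quadratic forms over an immersed hypersurface of $\R^n$. The cobordism class of this immersion, together with the bundle and the orientation coming from $M$, is the invariant $\xi^O_\la(f)$ of \cite[Section~3.2]{Ka}. We put $\xi=(\xi^O_\la)_{0\le\la\le(q+1)/2}$. Like $\si$, this is a homomorphism on the oriented cobordism group of fold maps.

We use two existence theorems. A \emph{double fold} of $f$ is an open subset of $M$, identified with a neighborhood of $S^{n-1}\times[-1,1]\times0$ in $S^{n-1}\times\R\times\R^q$, on which
$$f(y,z,x)=j\big(y,\,z^3-3z+Q'(x)\big).$$
Here $Q'$ is a non-degenerate form, and $j$ is an embedding of $S^{n-1}\times A$ into $\R^n$ for an open interval $A\supset[-2,2]$.

\begin{thm}\label{hprin}
Let $n\ge2$.
\begin{enumerate}[\rm(i)]
\item {\rm(\cite[Section~2.2]{EGM})} If $q\ge1$ and $M$ has $n$ independent vector fields, then $M$ has a fold map into $\R^n$ which is a submersion outside finitely many disjoint double folds.
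\item {\rm(\cite[Section~3]{An})} $M$ has a fold map into $\R^n$ with $f|_S$ coorientable if and only if $TM\oplus\ep^1$ has $n$ independent sections.
\end{enumerate}
\end{thm}

\subsection{The stable stems}
The invariant $\alpha\colon\pi_{n-1}^s\to KO_{n-1}$ is induced by the unit $\mathbb S\to KO$. It depends only on the spin structure of a framed manifold. For $n\ge2$ it vanishes unless $n\equiv2,3\pmod8$.

Let $4\mid n$. To define $e_\R$, lift an element of $\pi^s_{n-1}$ to $\pi_n(KO/\mathbb S)$, map the lift to $\pi_n(KO/\mathbb S)\otimes\Q=KO_n\otimes\Q=\Q$, and reduce modulo $KO_n=\Z$. Equivalently, take the relative $\hat A$-number of a spin null-cobordism, halved if $n\equiv4\pmod8$.

We need the following consequences of \cite{Ad} and the Adams conjecture; see \cite[Chapters~V and~VIII]{May} and \cite[Chapter~5]{MM}.

\begin{enumerate}[\rm(J1)]
\item The group $\ImJ\subset\pi^s_{4i-1}$ is cyclic, and $e_\R$ is injective on it. Its order $m_i$ is the denominator of $B_{2i}/4i$. Thus $m_1=24$, and $16\mid m_i$ for even $i$. The image of $\pi_{4i-1}(U)$ is all of $\ImJ$ for odd $i$, and has index $2$ for even $i$.
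\item Localized at $2$, there is a map of based spaces $\mathbf J\to\Omega_0^\infty S^\infty$ which is injective on homotopy groups. In degrees $4i-1$ its image is $\ImJ$. In degree $8j+1$, $j\ge1$, its image contains an element $\mu_j$ of order $2$ with $\alpha(\mu_j)=1$.
\end{enumerate}
We put $\mu_0=\eta$.

\section{Invariants of the singular set}\label{inv}

\subsection{A spin structure}
Let $V\to X$ be an oriented bundle of rank $4l$, with Pontryagin roots $x_i$ and Euler class $e(V)=\prod x_i$. Label the half-spin representations so that $\operatorname{ch}(\Delta^+-\Delta^-)=\prod2\sinh(x_i/2)$. One of the two lifts of $-1\in SO(4l)$ to $Spin(4l)$ acts as $\pm1$ on $\Delta^\pm$. Call it $\zeta$. It is central and $\zeta^2=1$.

The diagonal $SO(4l)\to SO(8l)$ lifts to $Spin(8l)$. Together with $\zeta$ in the second factor, this gives a spin structure on $V\oplus(V\otimes L)$ for every line bundle $L$. Subtracting the one on $V\oplus V$, we get a natural spin structure on $V\otimes L-V$. A trivialization of $L$ identifies it with the trivial spin structure on $V-V$.

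Now let $G=\{\pm1\}$ act trivially on $X$, and let $L$ be the sign representation. Then $V\otimes L-V$ has a Thom class in $KO_G^0$. Its restriction to the Thom spectrum $X^{-V}$ has the form $\vartheta^++\vartheta^-L$ with $\vartheta^\pm\in KO^0(X^{-V})$. (For infinite $X$ we choose classes which restrict to these over the finite skeleta.) The Euler class of $V\otimes L$ is given by $\Delta^+-\Delta^-\otimes L$. Hence, if $U$ is the cohomology Thom class of $-V$,
\begin{equation}\label{phtheta}
\ph\vartheta^\pm=\pm U\hat A(V)\operatorname{ch}\Delta^\pm(V)=\tfrac12U\Big(e(V)\pm\prod x_i\coth(x_i/2)\Big).
\end{equation}
This identity may be checked for spin bundles, since $BSpin(4l)\to BSO(4l)$ is a rational equivalence.

\subsection{The degree of the Gauss map}
Fix a metric on $M$. A fiberwise linear map $u\colon TM\to\R^n$ defines a section $s_u(x,[v])=u_x^*|_{\R v}$ of $TM\otimes H$ over $M\times P$. We call $u$ \emph{generic} if $s_u$ is transverse to zero. Generic maps are dense by parametric transversality. For generic $u$ the zero set $Z$ is a closed $(n-1)$-manifold, and the projection $\gamma\colon Z\to P$ has stable normal bundle $TM\otimes H-TM$. The spin structure above gives a class $\gamma_!(1)$ in
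$$KO^0(P)=\Z[H]/\big(H^2-1,\ a_n(H-1)\big).$$
Let $\ev\colon KO^0(P)\to\Z/2a_n$ be the homomorphism with $\ev(A+BH)=A-B$.

For a fold map, $u=df$ is generic, $Z=S$, and $\gamma$ is the Gauss map of $f|_S$. Transversality is a local question, and it is checked in the proof of Lemma~\ref{foldframing}.

\begin{defn}\label{defI}
For a fold map $f$ we put $I(f)=\ev(\gamma_!(1))$.
\end{defn}

The contribution of a component of $S$ to $I(f)$ depends only on the $2$-jet of $f$ and the orientation of $M$ along that component.

\subsection{The framed singular set}
Suppose that $\gamma$ has a lift $\nu\colon Z\to S^{n-1}$. Then $Z$ is a union of components of the zero set of the section $(x,v)\mapsto u_x^*v$ of $TM$ over $M\times S^{n-1}$. The resulting isomorphism $TZ\oplus TM\cong TM\oplus\nu^*TS^{n-1}$ and the standard stable framing of the sphere give a class $[Z,\nu]\in\pi^s_{n-1}$.

If $C$ is a stably framed manifold and $E$ is a vector bundle over it, let $[C;E]$ be the class of $C$ with its framing changed by the automorphism $-1$ of $E$, regarded as an element of $KO^{-1}(C)$.

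\begin{lem}\label{twist}
Let $\dim C=n-1\ge1$, let $E$ have rank $\la$, and let $\hat C$ be the orientation cover of $E$. Then $\kappa[C;E]=(-1)^\la\kappa([\hat C]-[C])$.
\end{lem}

\begin{proof}
Let $\delta=\det E$. Over the total space of $\delta$ consider the sections $y\mapsto(|y|^2-s)y$ of $\delta$, where $-1\le s\le1$. They give a framed cobordism between the zero sets for $s=-1$ and $s=1$. So $[C]=[C;\delta]+[\hat C]$. For $E'=\delta\oplus\ep^{\la+1}$ we obtain $[C;E']=(-1)^\la([\hat C]-[C])$.

The framings of $[C;E]$ and $[C;E']$ differ by the automorphism $-1$ of $E\oplus E'$. This bundle is oriented and has even rank, so its Clifford volume element lifts $-1$ to the spin group. The two framings therefore induce the same spin structure, and they have the same $\alpha$. Their difference is a torsion element of $KO^{-1}(C)$, so a spin null-cobordism has the same relative rational Pontryagin classes for both. Hence they also have the same $e_\R$.
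\end{proof}

\begin{lem}\label{foldframing}
For a fold map with coorientation $\nu$ and $u=df$, we have $\kappa[Z,\nu]=\pm\kappa(\Theta(f))$.
\end{lem}

\begin{proof}
Choose the metric so that $TM|_S=K\oplus TS$ is orthogonal. Then $df^*$ maps $\nu^\perp$ isomorphically onto $TS$. At $(x,\nu(x))$ the derivative of the section $df_x^*v$ is $(X,w)\mapsto hX+df^*w$, where $h$ is the Hessian of $\langle f,\nu(x)\rangle$. Consider
$$TM\oplus\nu^\perp\to TM\oplus TS,\qquad(X,w)\mapsto(hX+df^*w,\ \mathrm{pr}_{TS}X).$$
This map is invertible because the block $Q\colon K\to K$ of $h$ is invertible. This proves transversality, and the map defines the framing of $[Z,\nu]$.

The map stays invertible when we shrink the other blocks of $h$ to zero. It then becomes the sum of $Q$ and $(Y,w)\mapsto(df^*w,Y)$. The second summand is the framing of the immersion, followed by the interchange of two copies of $TS$. Since $TS$ is stably trivial, the interchange contributes only a global sign. The form $Q$ is homotopic to $-1$ on its negative bundle $E_\la$ and $+1$ on the complement. So $[Z,\nu]=\pm\sum_\la[S_\la;E_\la]$, and Lemma~\ref{twist} applies.
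\end{proof}

\section{Cobordism of manifolds with stable framings}\label{stab}

For $q\ge1$ let $T_q=MTSO(q)$, the Thom spectrum of the negative of the universal bundle over $BSO(q)$. The group $\pi_nT_q$ is the cobordism group of closed $(n+q)$-manifolds $M$ with an oriented bundle $V$ of rank $q$ and a stable isomorphism $TM\cong V\oplus\ep^n$. Products of manifolds give pairings $\pi_nT_q\otimes\pi_{n'}T_{q'}\to\pi_{n+n'}T_{q+q'}$. The cofibration of \cite[Section~3]{GMTW} gives an exact sequence of $\pi_*^s$-modules
\begin{equation}\label{les}
\pi_nT_q\xrightarrow{\ \iota\ }\pi_{n-1}T_{q+1}\xrightarrow{\ \omega\ }\pi^s_{n-1}(BSO(q+1)_+)\xrightarrow{\ \del\ }\pi_{n-1}T_q\xrightarrow{\ \iota\ }\cdots.
\end{equation}
Here $\iota$ adds a trivial line to $V$, so it preserves the signature. The map $\omega$ takes the zero set of a transverse section of $V$, and $\del$ takes the sphere bundle. Let $\chi\colon\pi_{n-1}T_{q+1}\to\pi_{n-1}^s$ be $\omega$ followed by forgetting the bundle. We regard $\pi_*^s$ as a summand of $\pi_*^s(BSO(q+1)_+)$ by means of the base point. Then $\del\theta=[S^q]\theta$ for $\theta\in\pi_*^s$.

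\begin{lem}\label{epi}
Let $\varphi=(u,w)\colon TM\oplus\ep^1\to\R^n$ be a fiberwise epimorphism with $u$ generic. Let $x\in\pi_{n-1}T_{q+1}$ be given by $V=\ker\varphi$. Then the condition $\langle w,\nu\rangle>0$ defines a lift $\nu$ of $\gamma$, and $\chi(x)=\pm[Z,\nu]$. Every element of $\pi_{n-1}T_{q+1}$ arises in this way.
\end{lem}

\begin{proof}
The lift exists because $\varphi^*$ is injective. Consider the section
$$F(p,v)=\varphi_p^*v-(0,1)=(u_p^*v,\ \langle w(p),v\rangle-1)$$
of $TM\oplus\ep^1$ over $M\times\R^n$. Solving the last equation for $|v|$ identifies its framed zero set with $(Z,\nu)$. On the other hand $TM\oplus\ep^1=V\oplus\varphi^*(\R^n)$. Solving the second component of $F=0$ for $v$ identifies the same framed manifold with the zero set of a transverse section of $V$. Both identifications preserve the framing up to a global sign.

Since $TM\oplus\ep^1$ has rank greater than $\dim M$, every stable isomorphism $TM\oplus\ep^1\cong V\oplus\ep^n$ is homotopic to an actual one. This gives $\varphi$, and a small perturbation makes $u$ generic.
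\end{proof}

The results of the introduction will follow from the next two statements, which are proved in Section~\ref{proofs}.

\begin{prop}\label{univ}
Let $n\ge2$, $q\ge0$ and $n+q=4k$. For every $x\in\pi_{n-1}T_{q+1}$ we have $\si(x)/b_n\equiv\kappa(\chi(x))\pmod1$, and this value is $0$ or $1/2$.
\end{prop}

\begin{thm}\label{image}
If $n,q\ge1$ and $n+q=4k$, then $\si(\pi_nT_q)=D(k,n)\Z$.
\end{thm}

\section{Classes constructed from the circle transfer}\label{transfer}

For $q=1$ we have $T_1=S^{-1}$, and \eqref{les} becomes
$$\pi^s_{i+2}\xrightarrow{\ \iota\ }\pi_iT_2\xrightarrow{\ \omega\ }\pi^s_i(\CP^\infty_+)\xrightarrow{\ \del\ }\pi^s_{i+1}.$$
Here $\iota$ is induced by the bottom cell and $\del$ is the circle transfer. Let $c$ generate $H^2(\CP^\infty)$. By the signature theorem, a class $x=[M,V]\in\pi_{4k-2}T_2$ satisfies
\begin{equation}\label{sigtwo}
\si(x)=\frac{2^{2k}B_{2k}}{(2k)!}\langle e(V)^{2k},[M]\rangle=\pm\frac{2^{2k}B_{2k}}{(2k)!}\langle c^{2k-1},\omega(x)\rangle.
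\end{equation}

The next lemma is a form of the known factorization of the complex $J$-homomorphism through the circle transfer, cf.\ \cite{BSch}. We include a proof.

\begin{lem}\label{zr}
For $r\ge0$ there is a $z_r\in\pi^s_{2r}(\CP^\infty_+)$ such that $\langle c^r,z_r\rangle=\pm r!$ and $\del z_r$ generates the image of $\pi_{2r+1}(U)$ in $\pi^s_{2r+1}$.
\end{lem}

\begin{proof}
Let $g\colon S^{2r+1}\to U(N)$ be a generator, with $N$ large. Extend it generically to a map $\bar g$ from $D^{2r+2}$ to the complex $N\times N$ matrices. Let $L$ be the tautological line over $\CP^{N-1}$. Then $\bar g$ defines a section of $\mathrm{Hom}(L,\C^N)$ over $D^{2r+2}\times\CP^{N-1}$. Its zero set $Y$ is a closed $2r$-manifold, framed by $T\CP^{N-1}\oplus\C\cong\mathrm{Hom}(L,\C^N)$. Put $z_r=[Y,L]$.

Let $W\to S^{2r+2}$ be the bundle with clutching function $g$. Then $Y$ is the zero set of a section of $\mathrm{Hom}(L,W)$ over $S^{2r+2}\times\CP^{N-1}$. So $\langle c^r,z_r\rangle=\pm\langle c_{r+1}(W),[S^{2r+2}]\rangle$, which is $\pm r!$ by Bott's theorem.

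The zero set of $(x,v)\mapsto\bar g(x)v$ on the sphere $\del(D^{2r+2}\times D^{2N})$ is a framed boundary. It consists of two parts. One is the circle bundle of $L$ over $Y$, which represents $\pm\del z_r$. The other is $S^{2r+1}\times0$ framed by $g$, which represents $\pm J(g)$.
\end{proof}

By (J1), the order of $\del z_{2k-1}$ is $m_k$ for odd $k$ and $m_k/2$ for even $k$. Lift the corresponding multiple of $z_{2k-1}$ through $\omega$. By \eqref{sigtwo}, after a choice of sign, we obtain classes
\begin{equation}\label{Xk}
X_k\in\pi_{4k-2}T_2,\qquad
\si(X_k)=\begin{cases}2^{2k+1}N_k&\text{for odd }k,\\2^{2k}N_k&\text{for even }k.\end{cases}
\end{equation}

\begin{lem}\label{vanish}
Let $j\ge0$.
\begin{enumerate}[\rm(i)]
\item $[S^2]\mu_j=0$ in $\pi_{8j+1}T_2$.
\item If $\theta\in\ImJ\subset\pi^s_{8j+7}$ has order $8$, then $X_1\theta=0$ in $\pi_{8j+9}T_2$, and $[S^4]\cdot4\theta=0$ in $\pi_{8j+7}T_4$.
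\end{enumerate}
\end{lem}

\begin{proof}
We localize at $2$ and first treat the two products in $\pi_*T_2$ together. In case (i) put $r=0$, $a=2$, $y=[S^2]$ and $\theta=\mu_j$. In case (ii) put $r=1$, $a=24$ and $y=X_1$. Let $i$ be the degree of $\theta$, and let $\beta=\del z_r$. In both cases
$$\omega(y)=\pm az_r,\qquad a\beta=0,\qquad a\theta=0,\qquad i+2r+2\equiv3\pmod8.$$
The map $\omega$ is injective on $\pi_{2r}T_2$, since $\pi_2^s$ is generated by $\eta^2=\del\eta$ and $\pi_4^s=0$. The class $z_r$ induces a map $S^{-2}\cup_\beta e^{2r}\to T_2$, and by this injectivity $\pm y$ is the image of a coextension of $a$. Hence, by \cite[Proposition~1.8]{To},
$$y\theta\in\pm\iota\langle\beta,a,\theta\rangle,\qquad\langle\beta,a,\theta\rangle\subset\pi^s_{i+2r+2}.$$
The indeterminacy of the bracket is $\beta\pi^s_{i+1}+\pi^s_{2r+2}\theta=\beta\pi^s_{i+1}$. It lies in the image of $\del$, so $\iota$ kills it. By Lemma~\ref{zr} and (J1), $\iota$ also kills $\ImJ$ in degrees congruent to $3$ modulo $8$. It remains to show that the bracket meets $\ImJ$.

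For $i=1$ this holds because $\pi_3^s=\ImJ$. Otherwise $i\ge2r+3$. By (J2), $\theta$ comes from a map $S^i\to\mathbf J$, which extends over $S^i\cup_ae^{i+1}$. By the Freudenthal theorem a stable coextension of $\beta$ is realized by a map of spaces $S^{i+2r+2}\to S^i\cup_ae^{i+1}$. The composite is an element of $\pi_{i+2r+2}(\mathbf J)$, so its image in the stable stem lies in $\ImJ$. This image belongs to $\langle\theta,a,\beta\rangle$, which is $\pm\langle\beta,a,\theta\rangle$ by \cite[Chapter~III]{To}. Thus $y\theta=0$.

Finally, $\pi_{-1}T_5$ is the oriented cobordism group $\Omega_4$. So by \eqref{les} the group $\pi_0T_4$ is generated by $[S^4]$ and $[\CP^2]$. On these generators $(\chi,\si)$ takes the values $(2,0)$ and $(3,1)$, and on $\iota^2X_1$ it takes the value $(0,8)$. Therefore $12[S^4]=8[\CP^2]-\iota^2X_1$. Multiplying by $\theta$ gives the last claim.
\end{proof}

\section{Proof of the results}\label{proofs}

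\subsection{Proof of the Poincar\'e-Hopf type formula}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Let $u$ be any generic map. Embed $M$ in $\R^N$ with $8\mid N$ and normal bundle $\mathcal N$. By the Pontryagin--Thom construction, $\gamma_!(1)$ is the pull-back of the Thom class under
$$S^N\wedge P_+\longrightarrow M^{\mathcal N}\wedge P_+\xrightarrow{\ s_u\ }(M\times P)^{\mathcal N\oplus(TM\otimes H)}.$$
We may replace $s_u$ by the zero section. The Thom class then restricts to $\vartheta^++\vartheta^-H$, formed with $V=TM$. The collapse map sends $\vartheta^\pm$ to integers, which we compute from \eqref{phtheta}, the Gauss--Bonnet theorem and the signature theorem:
$$\gamma_!(1)=\frac{\chi(M)+\si(M)}2+\frac{\chi(M)-\si(M)}2H.$$
Hence
\begin{equation}\label{evsig}
\ev(\gamma_!(1))\equiv\si(M)\pmod{2a_n}.
\end{equation}
Now take $u=df$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{univ}]
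Represent $x$ as in Lemma~\ref{epi}. Then $\gamma=\pi\circ\nu$, where $\pi\colon S^{n-1}\to P$ is the covering. The spin structure of $\nu$ is the one given by the framings of $Z$ and $S^{n-1}$. In $\pi^s_{n-1}(S^{n-1}_+)$ the class of $\nu$ is $\deg\nu$ times the identity map, plus $[Z,\nu]$ placed at a point. Since $\pi_!(1)=1+H$, we get
$$\gamma_!(1)=(\deg\nu)(1+H)+i_!\,\alpha[Z,\nu].$$
Here $i_!\colon KO_{n-1}\to KO^0(P)$ is induced by collapsing $P$ onto its top cell. If $n\equiv2,3\pmod8$, then $a_n=2a_{n-1}$. In this case the image of $i_!$, which is the kernel of the restriction to $\RP^{n-2}$, is generated by the non-zero element $a_{n-1}(1-H)$. For the other $n$ we have $\alpha=0$. So \eqref{evsig} gives
\begin{equation}\label{alphaform}
\si(x)\equiv a_n\,\alpha(\chi(x))\pmod{2a_n}.
\end{equation}
This proves the proposition if $4\nmid n$.

Let $4\mid n$, so that $4\mid q$. By \eqref{alphaform}, $\si(x)/b_n\in\frac12\Z$. Hence it suffices to prove the formula up to sign. If $q=0$, then $V$ is a trivial line bundle and both sides vanish. For $q\ge4$ take $\vartheta^+\colon T_q\to KO$ for the universal bundle. It has two properties.

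First, it induces $\si/b_n$ on $\pi_nT_q$. Indeed, $e(V)$ has degree $q<4k$, so by \eqref{phtheta} the Pontryagin character evaluates to
$$\tfrac12\Big\langle\prod_{i=1}^{q/2}x_i\coth(x_i/2),[M]\Big\rangle=2^{q/2-2k-1}\si(M)=\si(M)/2^{n/2+1}.$$
The generator of $KO_n$ has character $1$ if $8\mid n$ and $2$ otherwise, and $b_n$ is $2^{n/2+1}$ or $2^{n/2+2}$ accordingly.

Second, $\del^*\vartheta^+=1$ in $KO^0(BSO(q+1))$. In cohomology $\del^*$ is integration over the fibers of $BSO(q)\to BSO(q+1)$. It sends the Euler class to $2$. It sends polynomials in the Pontryagin classes to $0$, because they come from the base. So $\ph\del^*\vartheta^+=1$. All representations of $SO(q+1)$ are real, so by the Atiyah--Segal completion theorem \cite{AS} the character $\ph$ is injective on $KO^0(BSO(q+1))$.

By the second property there is a map of cofiber sequences
$$\begin{array}{ccccc}
\Sigma^\infty BSO(q+1)_+&\xrightarrow{\ \del\ }&T_q&\xrightarrow{\ \iota\ }&\Sigma T_{q+1}\\
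\downarrow&&\downarrow{\scriptstyle\vartheta^+}&&\downarrow{\scriptstyle\bar\vartheta}\\
\mathbb S&\longrightarrow&KO&\longrightarrow&KO/\mathbb S
\end{array}$$
whose left arrow is the collapse. Thus $\bar\vartheta(x)\in\pi_n(KO/\mathbb S)$ is a lift of $\pm\chi(x)$. The class $\omega(x)$ is torsion, since $BSO(q+1)$ has no rational homology in odd degrees. So a non-zero multiple of $x$ lies in the image of $\iota$. By the first property, the image of $\bar\vartheta(x)$ in $KO_n\otimes\Q$ is $\si(x)/b_n$. Therefore $e_\R(\chi(x))=\pm\si(x)/b_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Extend the coorientation $\nu$ to a smooth map $w\colon M\to\R^n$. Then $(df,w)$ is an epimorphism. Apply Lemma~\ref{epi}, Proposition~\ref{univ} and Lemma~\ref{foldframing}. The signs do not matter, since the value is $0$ or $1/2$.
\end{proof}

\subsection{A lemma on Bernoulli numbers}

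The following lemma is closely related to Harder's theorem on the denominator of the Eisenstein class of $SL_2(\Z)$. The idea of using the index of irregularity is borrowed from the treatment of that theorem by Bekki and Sakamoto \cite{BS}.

\begin{lem}\label{bern}
For every $k\ge1$ and every odd prime $p$ there is an $i$ with $0\le i\le k$ and $p\nmid N_iN_{k-i}$.
\end{lem}

\begin{proof}
Since $3\nmid N_k$, we may assume $p\ge5$. Put $d=(p-1)/2$. By the theorems of von Staudt and Kummer, whether $p$ divides $N_i$ depends only on $i$ modulo $d$, and it does not if $d\mid i$. Call a residue class \emph{bad} if $p\mid N_i$ for its members.

Let $\varpi$ be the Teichm\"uller character modulo $p$. We use the generalized Bernoulli numbers $B_{m,\psi}=p^{m-1}\sum_{y=1}^{p-1}\psi(y)B_m(y/p)$ and the congruences
\begin{equation}\label{kummer}
B_{m,\varpi^{2l-m}}/m\equiv B_{2l}/2l\pmod p\qquad(m\text{ odd},\ 0<l<d),
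\end{equation}
see \cite[Theorem~5.11 and Corollary~5.13]{Wa}.

\emph{Step 1: fewer than $d/2$ classes are bad.} This is classical. The relative class number of the $p$th cyclotomic field is $h^-=2p\prod(-B_{1,\psi}/2)$, the product being over the $d$ odd characters \cite[Theorem~4.17]{Wa}. The number $pB_{1,\varpi^{-1}}$ is $p$-integral, so by \eqref{kummer} each bad class contributes a factor $p$ to $h^-$. By Parseval's identity,
$$\sum_{\psi\text{ odd}}|B_{1,\psi}|^2=(p-1)\sum_{y=1}^{p-1}\Big(\frac yp-\frac12\Big)^2<\frac{dp}6.$$
The inequality of the means gives $h^-<2p\,(p/24)^{d/2}<p^{d/2}$, which proves the claim.

So there is an $i$ with $0\le i<d$ such that neither $i$ nor $k-i$ is bad. If $i\le k$, we are done. From now on let $k<i<d$, and suppose that $p\mid N_lN_{k-l}$ for all $0\le l\le k$. Then $k\ge2$ and $p>2k+1$, and all coefficients of
$$R(a,b)=\frac1{2k}\Big(\sum_{l=0}^k\binom{2k}{2l}B_{2l}B_{2k-2l}\,a^{2l}b^{2k-2l}+(2k-1)B_{2k}\Big)$$
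lie in $p\Z_{(p)}$.

\emph{Step 2: Dedekind sums.} For coprime $a,b\ge1$ put
$$s(a,b)=b^{2k-2}\sum_{x=1}^{b-1}\frac xb\,B_{2k-1}\Big(\Big\{\frac{ax}b\Big\}\Big),$$
where braces denote the fractional part. This depends only on $b$ and on $a$ modulo $b$, and $s(a,1)=0$. Apostol's reciprocity law \cite{Ap} states that
$$s(a,b)+s(b,a)=R(a,b)/ab.$$
Induction on $b$ shows that $s(a,b)\in p\Z_{(p)}$ for all $b<p$. Applying the law once more, for $0<a<p$ we get
$$s(a,p)\equiv\frac{R(a,0)}{ap}=\frac{B_{2k}}{2kp}\big(a^{2k-1}+(2k-1)a^{-1}\big)\pmod p,$$
where $B_{2k}/2kp$ is $p$-integral. Let $\psi=\varpi^{2i-1}$. Neither $2k-2i$ nor $2i$ is divisible by $p-1$, so
$$\sum_{a=1}^{p-1}\psi^{-1}(a)s(a,p)\equiv0\pmod p.$$
The substitution $y=ax$ shows that this sum equals $B_{1,\psi}B_{2k-1,\psi^{-1}}$. By \eqref{kummer} with $l=i$ and with $l=k-i+d$, both factors are $p$-adic units. This is a contradiction.
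\end{proof}

\subsection{Proof for the image of the signature}

\begin{proof}[Proof of Theorem~\ref{image}]
If $q=1$, the manifolds are stably parallelizable and have signature $0$. So let $q\ge2$.

\emph{The prime $2$.} Let $x\in\pi_nT_q$. If $n\ge2$, then $\chi(\iota x)=0$, so $b_n\mid\si(x)$ by Proposition~\ref{univ}. If $n=1$, then $w_{4k}=0$, so the Euler characteristic and the signature are even.

Call $x$ \emph{sharp} if $\si(x)$ is an odd multiple of $b_n$. Multiplication by $[\CP^2]\in\pi_0T_4$ preserves sharpness. So for each $n$ it is enough to find a sharp class for the one admissible $q$ in $\{2,3,4,5\}$.

By Lemma~\ref{vanish}(i) and \eqref{les}, there is an $x_j\in\pi_{8j+1}T_3$ with $\omega(x_j)=\mu_j$. By Proposition~\ref{univ}, $\si(x_j)$ is an odd multiple of $b_{8j+2}/2=2\cdot16^j$. Since $2\mu_j=0$, we have $2x_j=\iota y_j$ for some $y_j\in\pi_{8j+2}T_2$.

By (J1) there is an element $\theta$ as in Lemma~\ref{vanish}(ii), and $e_\R(4\theta)=1/2$. By that lemma there is an $x_j'\in\pi_{8j+7}T_5$ with $\omega(x_j')=4\theta$. By Proposition~\ref{univ}, $\si(x'_j)$ is an odd multiple of $b_{8j+8}/2=16^{j+1}$.

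Together with \eqref{Xk}, this gives a sharp class in every case:
$$\begin{array}{c|cccccccc}
n-8j&1&2&3&4&5&6&7&8\\ \hline
q&3&2&5&4&3&2&5&4\\
b_n/16^j&2&4&8&16&16&16&16&32\\
\text{class}&x_j&y_j&x_0y_j&\iota^2X_{2j+2}&\iota X_{2j+2}&X_{2j+2}&x_j'&\iota x_{j+1}
\end{array}$$

\emph{Odd primes, $q\ge4$.} Given an odd prime $p$, choose $i$ by Lemma~\ref{bern}. Take $X_iX_{k-i}$ if $0<i<k$, and $\iota^2X_k$ otherwise. This element of $\pi_{4k-4}T_4$ has signature prime to $p$, and $\iota^{q-4}$ maps it to $\pi_nT_q$. So no odd prime divides the generator of $\si(\pi_nT_q)$.

\emph{Odd primes, $q=2,3$.} The signature of $X_k$ and $\iota X_k$ is $N_k$ times a power of $2$. It remains to show that $N_k$ divides every signature. The Chern character of a line bundle takes integer values on framed manifolds, so $(2k-1)!$ divides $\langle c^{2k-1},\omega(x)\rangle$ for $x\in\pi_{4k-2}T_2$. By \eqref{sigtwo} the integer $\si(x)$ lies in $2^{2k}(B_{2k}/2k)\Z$. Hence it is divisible by $N_k$.

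For $q=3$ consider the composite
$$\Sigma^\infty BSO(3)_+\xrightarrow{\ \del\ }T_2\xrightarrow{\ \omega\ }\Sigma^\infty BSO(2)_+\longrightarrow\Sigma^\infty BSO(3)_+.$$
It is the transfer of a bundle with fiber $S^2$ followed by the projection, so it induces multiplication by $2$ in homology. Thus $\del$ is injective after inverting $2$. By \eqref{les}, the map $\iota\colon\pi_{4k-2}T_2\to\pi_{4k-3}T_3$ is then onto. As $N_k$ is odd, the case $q=3$ follows from the case $q=2$.
\end{proof}

\subsection{Proof for vector fields and for the optimal modulus}

\begin{proof}[Proof of Theorem~\ref{fields}]
For $q=0$ the statement is clear. For $q\ge1$ a manifold with $n$ independent vector fields represents an element of $\pi_nT_q$. By Theorem~\ref{image} it suffices to realize the signature of each $[M,V]\in\pi_nT_q$ by such a manifold.

A stable isomorphism $TM\cong V\oplus\ep^n$ is preserved under connected sums, so we may assume that $M$ is connected. Its Euler characteristic is even. Connected sums with $S^1\times S^{4k-1}$ and $S^2\times S^{4k-2}$ make it zero without changing the signature. Now $TM$ and $V\oplus\ep^n$ are stably isomorphic oriented bundles of even rank $\dim M$ with the same Euler class. Hence they are isomorphic.
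\end{proof}

\begin{proof}[Proof of Corollary~\ref{exist}]
By Theorem~\ref{hprin}(ii) and Lemma~\ref{epi}, the manifolds in question are exactly the representatives of elements of $\pi_{n-1}T_{q+1}$. Apply Theorem~\ref{image}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
(i) By additivity it suffices to show that $\xi(f)=0$ implies $D(k,n)\mid\si(M)$. We use the gluing of \cite[Section~7.1]{Ka}, but for all indices including $0$. The null-cobordisms of the invariants are $n$-manifolds with boundary, immersed in $\R^n\times[0,1)$, which carry bundles of quadratic forms extending those of $f$. Attach the corresponding $(q+1)$-disk bundles to $M\times[-1,0]$ along a tubular neighborhood of $S\times0$. We get an oriented cobordism $W$ from $M$ to a manifold $M'$. The map $f\times\mathrm{id}$ extends by the quadratic forms to a fold map $F\colon W\to\R^{n+1}$ with no singular points on $M'$. Hence
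$$TM'\oplus\ep^1\cong\ker dF|_{M'}\oplus\ep^{n+1}.$$
For $q\ge1$, Theorem~\ref{image} shows that $D(k,n)$ divides $\si(M')=\si(M)$. For $q=0$ the manifold $M'$ is stably parallelizable.

(ii) For $q\le1$ there is nothing to prove. Let $q\ge2$, and let $M$ have $n$ independent vector fields and signature $D(k,n)$.

If $n=1$, then $M$ and $S^1\times S^{4k-1}$ have the same Euler characteristic. After adding cancelling pairs, they carry self-indexing Morse functions with equally many critical points of each index. The Morse lemma gives $\Phi$.

If $n\ge2$, take $f\colon M\to\R^n$ as in Theorem~\ref{hprin}(i), with double folds given by embeddings $j_i$ of $S^{n-1}\times A_i$. Let $g\colon S^{4k}\to\R^n$ be the linear projection of a large round sphere. Over an open ball $B$ containing the images of all $j_i$, it is the projection $B\times S^q\to B$. Put $M_0=M\amalg S^{4k}$ and $f_0=f\amalg g$.

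Choose disjoint open disks $D_i\subset S^q$. By creating a cancelling pair, choose functions $\phi_i\colon A_i\times D_i\to A_i$ with the following properties. Outside a compact set $\phi_i$ is the projection, and $\phi_i$ has exactly two critical points, which are non-degenerate and have the same indices and values as those of the $i$th function $z^3-3z+Q'(x)$. On $j_i(S^{n-1}\times A_i)\times D_i$ replace $g$ by
$$\big(j_i(y,z),x\big)\mapsto j_i\big(y,\phi_i(z,x)\big).$$
This gives a fold map $f_1$ of $M_1=S^{4k}$. The Morse lemma identifies the germs of $f_0$ and $f_1$ along their singular sets. On each component we can make the identification orientation preserving by a reflection in the Morse coordinates. Finally $\si(M_0)-\si(M_1)=D(k,n)$.
\end{proof}

\end{document}
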